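# Quadratic BSVIEs with diagonal dependence: large data and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández proved that multidimensional quadratic backward stochastic Volterra integral equations (BSVIEs) containing the diagonal $Z_r^r$ are well posed for small data that are differentiable in the Volterra parameter. We replace differentiability by Hölder continuity of any order $\alpha>1/2$, and show that $\alpha=1/2$ fails. For scalar and triangular equations we remove smallness: we prove uniqueness among all bounded BMO solutions, existence on short horizons, and existence on every horizon under a Bernstein-type condition. For scalar quadratic forms this condition yields a discriminant criterion, which is sharp apart from the borderline case.

## 1. Introduction

We study the $\mathbb R^d$-valued equation
$$
Y_t^s=\xi(s)+\int_t^T f(s,r,Y_r^s,Z_r^s,Y_r^r,Z_r^r)\,dr-\int_t^TZ_r^s\,dW_r-\int_t^TdN_r^s,\qquad s,t\in[0,T].\tag{1}
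$$
The diagonal $Z_r^r$ arises in time-inconsistent stochastic control [3, 4].

**Best previous results.**

- Lipschitz equations containing $Z_r^r$ were solved by Wang–Yong [4] and Hernández–Possamaï [2], for data differentiable in $s$.
- Hernández [1, Theorem 4.3] treats quadratic generators in any dimension. The data must be $C^1$ in $s$, and $\xi$, $\partial_s\xi$, $f(\cdot,0)$, $\partial_sf(\cdot,0)$ must all be small. Uniqueness holds in a small ball. To our knowledge this is still the best result for quadratic generators containing $Z_r^r$ with general bounded, non-Markovian data.
- Large data are allowed by Wang–Sun–Yong [5] (scalar equations) and Fan–Wang–Yong [6] (diagonally quadratic systems), but their generators do not contain $Z_r^r$.
- Lei–Pun [7] allow nonlinear dependence on all four unknowns in a Brownian filtration. They require bounded Malliavin derivatives of $\xi$ and $\partial_s\xi$, and obtain solutions with bounded $Z$.

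Some structure is necessary for large data. Already for two-dimensional quadratic BSDEs, both existence [8] and uniqueness [9] can fail.

**What is new.** Theorem A extends the theorem of [1] to Hölder data and to a larger class of generators. Theorem B removes smallness, both from the data and from the uniqueness class, for scalar and triangular equations. Theorem C shows that the exponent in Theorem A and the global criterion in Theorem B are sharp.

## 2. Setting and results

The filtration satisfies the usual conditions. $W$ is a continuous $\mathbb R^m$-valued martingale with $d\langle W\rangle_t=\Pi_t\,dt$, where $\Pi$ is a predictable orthogonal projection. Integrands are $d\times m$ matrices with rows $Z^i$, normalised by $Z\Pi=Z$. Brownian motion has $\Pi=\mathrm{Id}$. The setting $d\langle X\rangle=\sigma\sigma^\top dt$ of [1] is covered by taking $W=\int\Sigma^+dX$, where $\Sigma^+$ is the pseudo-inverse of $(\sigma\sigma^\top)^{1/2}$.

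For $I=[t_0,t_1]$ and progressive processes, put
$$
\|Y\|_{\infty,I}=\Big\|\sup_I|Y|\Big\|_\infty,\qquad
\|k\|_{\mathcal A,I}=\sup_{t\in I}\Big\|\mathbb E_t\int_t^{t_1}|k_r|\,dr\Big\|_\infty,\qquad
\|Z\|_{\mathcal B,I}=\big\||Z|^2\big\|_{\mathcal A,I}^{1/2}.
$$
We omit $I$ when $I=[0,T]$. The last two norms define Banach spaces $\mathcal A$ and $\mathcal B$; the latter is the usual BMO space of integrands. For a Banach-valued function $g$ on $[0,T]$, $[g]_\alpha$ is its $\alpha$-Hölder seminorm and $\|g\|_\alpha=\sup\|g\|+[g]_\alpha$. Thus $\alpha=1$ means Lipschitz.

Let $\pi_n(r)=2^{-n}T\lfloor2^nr/T\rfloor$. For a family of processes $(Z^s)$ write $Z_r^{(n)}=Z_r^{\pi_n(r)}$.

**Definition.** A *solution* is a family $(Y^s,Z^s,N^s)_{s\in[0,T]}$, together with progressive processes $(U,V)$, such that:

1. $Y^s$ is adapted and càdlàg, $Z^s$ is predictable, and $N^s$ is a square-integrable martingale, null at $0$ and orthogonal to $W$;
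2. equation (1) holds for each $s$, with $(U_r,V_r)$ in place of $(Y_r^r,Z_r^r)$;
3. $(Y^{(n)},Z^{(n)})\to(U,V)$ in $dt\otimes d\mathbb P$-measure;
4. the *size* $\sup_s\|Y^s\|_\infty+\sup_s\|Z^s\|_{\mathcal B}+\|V\|_{\mathcal B}$ is finite.

If $Z^s=Z^T-\int_s^T\partial Z^{s'}ds'$, as in [1, 2], then $Z^{(n)}_r\to Z_r^T-\int_r^T\partial Z_r^{s'}ds'$ almost everywhere. So our diagonal extends the one used there.

### Hypotheses

For $p=(y,z,u,v)$ and $\tilde p=(\tilde y,\tilde z,\tilde u,\tilde v)$ put
$$
\delta_0=|y-\tilde y|+|u-\tilde u|,\quad \delta_1=|z-\tilde z|+|v-\tilde v|,\quad q=|z|+|\tilde z|+|v|+|\tilde v|,\quad w=\phi_r+q .
$$
Let $\delta_1^j$ be $\delta_1$ computed from the $j$-th rows. Here $\phi\ge1$ is a fixed process in $\mathcal B$. We also fix $\theta\in(0,1)$ and a nondecreasing function $L\ge1$, always evaluated at $\max(|y|,|\tilde y|,|u|,|\tilde u|)$. Write $f^0(s)=f(s,\cdot,0)$. All inequalities below are required for all values of the arguments.

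**(H$_\alpha$)** $f$ is progressive for each $(s,p)$ and is $C^1$ in $(y,z)$. The maps $s\mapsto\xi(s)\in L^\infty(\mathcal F_T)$ and $s\mapsto f^0(s)\in\mathcal A$ are $\alpha$-Hölder. Each of the functions
$$
g=f(s,r,\cdot),\qquad g=\partial_yf(s,r,\cdot),\qquad g=\frac{f(s,r,\cdot)-f(s',r,\cdot)}{|s-s'|^\alpha}
$$
satisfies $|g(p)-g(\tilde p)|\le L(w^2\delta_0+w\delta_1)$. Moreover $|\partial_zf(s,r,p)-\partial_zf(s,r,\tilde p)|\le L(w\delta_0+\delta_1)$.

**(T$_\kappa$)**, for $\kappa\in\{0,1\}$. For every $i$,
$$
|f^i(s,r,p)-f^i(s,r,\tilde p)|\le L\Big[w\sum_{j\le i}\delta_1^j+(w^\theta+\kappa q)\,\delta_1+(w^\theta+\kappa q)^2\delta_0\Big].
$$

Condition (T$_1$) imposes no structure on the quadratic terms: if $\phi$ is bounded, it follows from (H$_\alpha$) after enlarging $L$. Condition (T$_0$) makes the quadratic terms triangular and allows arbitrary subquadratic coupling.

The *structural constants* are $d,\alpha,\theta,L,\|\phi\|_{\mathcal B}$ and an upper bound for $T$.

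For global existence, let $\hat f(r,u,v)=f(r,r,u,v,u,v)$ and $\gamma^i=\partial_{z^i}f^i\in\mathbb R^m$.

**(G)** There is a constant $K>0$ such that, for every $i$:

- **(G1)** $f^i$ depends on $z$ only through $z^i$, and $|\partial_yf|\le K$.
- **(G2)** $|f^i|\le K(1+|y|+|u|+|z^i|^2+|v|^2)$ and $|\hat f^i|\le K\big(1+|u|+|v^i|\sum_{j\le i}|v^j|\big)$.
- **(G3)** $f$ is absolutely continuous in $s$, and there are deterministic Lipschitz functions $\lambda_i,\mu_i:[0,T]^2\to\mathbb R^d$ such that, for a.e. $s$,
$$
|\partial_sf^i|\le\Gamma^i:=K(1+|y|+|u|)+\lambda_i(s,r)\cdot(z\gamma^i-f)+\mu_i(s,r)\cdot(v\gamma^i-\hat f).
$$

Condition (G3) holds with $\lambda_i=\mu_i=0$ if $\partial_sf$ is bounded. The multipliers allow $\partial_sf$ to grow quadratically, in the spirit of Bernstein's structure conditions for gradient bounds in PDEs.

### Results

**Theorem A (general systems).** *Let $\alpha\in(1/2,1]$ and assume (H$_\alpha$) and (T$_1$). There are $\varepsilon,S_0>0$, depending only on the structural constants, such that if $\|\xi\|_\alpha+\|f^0\|_\alpha\le\varepsilon$, then (1) has exactly one solution of size at most $S_0$.*

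**Theorem B (no smallness).** *Let $\alpha\in(1/2,1]$ and assume (H$_\alpha$) and (T$_0$).*

*(a) Equation (1) has at most one solution.*

*(b) Suppose $|f^i|\le K(|z^i|^2+|v^i|^2)+Lw^{2\theta}$ for all $i$, where $w$ and $L$ are computed with $\tilde p=0$. Then a solution exists if $T\le T_0$. Here $T_0>0$ depends only on the structural constants, $K$, and a bound for $\|\xi\|_\alpha+\|f^0\|_\alpha$.*

*(c) If $\alpha=1$ and (G) holds, a solution exists, whatever the horizon and the size of the data.*

*(d) Suppose (1) has a solution. Let $(\xi',f')$ be any data satisfying (H$_\alpha$), with no triangularity required. Then the equation with data $(\xi+\epsilon\xi',f+\epsilon f')$ has a solution for all sufficiently small $|\epsilon|$.*

**Theorem C (sharpness).** *Let $d=1$ and let $W$ be a Brownian motion with its augmented filtration.*

*(a) Let $f=\frac a2|z|^2+b\,z\cdot v+\frac c2|v|^2$, where $a,b,c$ are deterministic Lipschitz functions of $(s,r)\in[0,T]^2$. Put*
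$$
e(r)=\tfrac12(a+2b+c)(r,r),\qquad \bar b=b-e,\qquad \mathfrak D=\bar b^2-ac .
$$

- *If $a\neq0$ and $\mathfrak D>0$ everywhere, then (1) has a unique solution for every Lipschitz $\xi:[0,T]\to L^\infty$.*
- *If $\mathfrak D(s_0,r_0)<0$ for some $s_0$ and $r_0>0$, then (1) has no solution for $\xi(s)\equiv\Theta\operatorname{sgn}W^1_{r_0}$ whenever $\Theta>\frac\pi2|\mathfrak D(s_0,r_0)|^{-1/2}$.*

*(b) Let $m=T=1$ and $f=v^2$. There is $\xi$ with $\|\xi\|_{1/2}<\infty$ such that (1) with free term $\epsilon\xi$ has no solution for any $\epsilon\ne0$. There are also Lipschitz free terms, tending to $0$ in $\|\cdot\|_{1/2}$, whose solutions have sizes tending to infinity.*

**Comparison with [1].** The hypotheses of [1, Theorem 4.3] bound the increments of $f$ and of $\nabla f=\partial_sf+\partial_yf\,\mathrm u+\partial_zf\,\mathrm v$. Letting $\mathrm v\to0$ in those bounds gives $\partial_zf\,\mathrm v=\mathrm v\varphi$ for a fixed $\varphi\in\mathcal B$. Letting $|\mathrm u|\to\infty$ shows that $\partial_yf$ does not depend on $p$. Hence
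$$
f=A(s,r)y+z\varphi_r+g(s,r,u,v).
$$
Lei and Pun [7] make a similar observation about [2]. Taking $\mathrm u=\mathrm v=0$ then gives (H$_1$) and (T$_1$).

So Theorem A covers both cases of [1, Theorem 4.3], up to the numerical value of the smallness constant, which we do not track. It also allows terms such as $|z|^2$ and $z\cdot v$. Finally, the $s$-derivatives need not be small. Data with supremum norm $\eta$ and Lipschitz constant $M$ have $\alpha$-Hölder seminorm at most $(2\eta)^{1-\alpha}M^\alpha$, so it suffices that $\eta$ be small in terms of $M$.

**Examples.** Let $D,D_i$ be positive Lipschitz functions on $[0,T]^2$, equal to $1$ on the diagonal.

1. Consider an agent who controls the drift $\nu$ of a Brownian motion within a closed convex set, with reward $\mathbb E_t^\nu[\xi(t)-\frac12\int_t^TD(t,r)|\nu_r|^2dr]$. The equilibrium equation (cf. [3, 4]) has generator $f=z\cdot\mathrm{pr}(v)-\frac12D|\mathrm{pr}(v)|^2$, where $\mathrm{pr}$ is the projection onto that set. Since $z\cdot\partial_zf-f=\frac12D|\mathrm{pr}(v)|^2$, (G) holds with $\lambda=\|\partial_sD/D\|_\infty$ and $\mu=0$. The equation is therefore well posed for every $T$ and every Lipschitz $\xi$.
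2. With risk aversion $g>0$ and no constraint, $f=-\frac g2|z|^2+z\cdot v-\frac12D|v|^2$. Theorem C gives the threshold $\max D=(1+g)^2/(4g)$.
3. The system $f^i=z^i\cdot(v^1+\dots+v^i)-\frac12D_i|v^i|^2+h^i(y,u)$ satisfies the hypotheses of Theorem B(c) when $h$ has bounded first and second derivatives.

## 3. Tools

### 3.1 BMO estimates

The norm $\|\cdot\|_{\mathcal A,I}$ is subadditive under subdivision of $I$. Hölder's inequality gives
$$
\big\||Z||Z'|\big\|_{\mathcal A,I}\le\|Z\|_{\mathcal B,I}\|Z'\|_{\mathcal B,I},\qquad \|\beta^\theta\|_{\mathcal B,I}\le|I|^{(1-\theta)/2}\|\beta\|_{\mathcal B}^\theta .\tag{2}
$$

We use two classical facts. The first is the energy inequality $\mathbb E_t(\int_t^{t_1}|k|\,dr)^n\le n!\,\|k\|_{\mathcal A,I}^n$.

The second is [10, Theorems 2.3 and 3.1]. If $\|\gamma\|_{\mathcal B}\le B$, the stochastic exponential $\mathcal E$ of $\int\gamma\cdot dW$ is the density process of an equivalent probability $\mathbb P^\gamma$. Moreover $\mathbb E_t(\mathcal E_T/\mathcal E_t)^{p_0}\le C$, where $p_0>1$ and $C$ depend only on $B$. With Hölder's inequality, the two facts give
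$$
\mathbb E_t^\gamma\int_t^{t_1}|k|\,dr\le C_B\|k\|_{\mathcal A,I},\qquad t\in I.\tag{3}
$$
Under $\mathbb P^\gamma$, $\int Z\,dW$ has drift $Z\gamma$, and martingales orthogonal to $W$ remain local martingales.

Let $\mathcal X=L^\infty(\mathcal F_T)\times\mathcal A$. By the Kunita–Watanabe decomposition, each $x=(\eta,k)\in\mathcal X$ determines, linearly, a unique triple $(Y,Z,N)$ with
$$
Y_t=\mathbb E_t\Big[\eta+\int_t^Tk\,dr\Big]=\eta+\int_t^Tk\,dr-\int_t^TZ\,dW-\int_t^TdN.
$$
Put $|x|_I=\|Y_{t_1}\|_\infty+\|k\|_{\mathcal A,I}$; the norm of $\mathcal X$ is $|x|_{[0,T]}$. Then $\|Y\|_{\infty,I}\le|x|_I$, and Itô's formula for $|Y|^2$ gives, for $t\in I$,
$$
\mathbb E_t\Big[\int_t^{t_1}|Z|^2dr+|N_{t_1}-N_t|^2\Big]\le\|Y_{t_1}\|_\infty^2+2\|Y\|_{\infty,I}\|k\|_{\mathcal A,I}\le2|x|_I^2.\tag{4}
$$

If $d=1$ and $|k-\gamma\cdot Z|\le\ell$ on $I$, with $\gamma\in\mathcal B$, then Girsanov's theorem and localisation give
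$$
|Y_t|\le\|Y_{t_1}\|_\infty+\mathbb E_t^\gamma\int_t^{t_1}\ell\,dr,\qquad t\in I.\tag{5}
$$
A bound $|k|\le\beta|Z|+\ell$ implies this hypothesis for some $\gamma$ with $|\gamma|\le\beta$.

The next lemma uses the componentwise change of measure of Hu–Tang [11]; see also [12] for triangular BSDEs.

**Lemma 1.** *Let $x\in\mathcal X$. Let $\beta,\nu,\ell\ge0$ with $\|\beta\|_{\mathcal B}\le B$, and put $\rho=\beta^\theta+\nu$. Suppose that on $I$, for all $i$,*
$$
|k^i|\le\beta\sum_{j\le i}|Z^j|+\rho|Z|+\rho^2|Y|+\ell .
$$
*There are $c_0,C>0$, depending only on $B,d,\theta$ and an upper bound for $T$, such that if $\|\nu\|_{\mathcal B}\le c_0$, then*
$$
|x|_I\le C\big(\|Y_{t_1}\|_\infty+\|\ell\|_{\mathcal A,I}\big).
$$

*Proof.* First suppose $d=1$ and $|k|\le\beta|Z|+\ell$. By (3) and (5), $\|Y\|_{\infty,I}$ satisfies the required bound. Insert $\|k\|_{\mathcal A,I}\le B\|Z\|_{\mathcal B,I}+\|\ell\|_{\mathcal A,I}$ in (4) and apply Young's inequality. This bounds $\|Z\|_{\mathcal B,I}$, and hence $|x|_I$.

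For general $d$ without the $\rho$ terms, use induction on $i$, adding $\beta\sum_{j<i}|Z^j|$ to $\ell$ and using (2).

In the general case, apply this on a subinterval $I'$, with the $\rho$ terms added to $\ell$. By (2) and (4) they contribute at most $C(\epsilon+\epsilon^2)|x|_{I'}$, where $\epsilon=|I'|^{(1-\theta)/2}B^\theta+c_0$. For small $c_0$ and $|I'|$ this is at most $\frac12|x|_{I'}$ and can be absorbed. Iterate backwards over a bounded number of subintervals. ∎

### 3.2 The diagonal

Let $\mathcal X^\alpha$ be the Banach space of $\alpha$-Hölder maps $s\mapsto x^s\in\mathcal X$. We write $[x]_{\alpha,I}$ and $\|x\|_{\alpha,I}$ for the Hölder quantities computed with $|\cdot|_I$. The following dyadic argument is related to Lê's stochastic sewing lemma [13].

**Lemma 2.** *Let $\alpha>1/2$ and $x\in\mathcal X^\alpha$. Then $Y^{(n)}$ converges in $\|\cdot\|_\infty$ to a càdlàg process $U$ with $U_t=Y_t^t$ a.s., and $Z^{(n)}$ converges in $\mathcal B$ to some $V$. Both limits are linear in $x$. For every dyadic interval $I=[t_0,t_1]$,*
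$$
\|U-Y^{t_0}\|_{\infty,I}+\|V-Z^{t_0}\|_{\mathcal B,I}\le C_\alpha|I|^\alpha[x]_{\alpha,I}.\tag{6}
$$
*In particular, the size of $x$ is at most $C\|x\|_\alpha$.*

*Proof.* Let $|I|=2^{-j}T$, $n\ge j$ and $h=2^{-n-1}T$. On $I$, the process $Z^{(n+1)}-Z^{(n)}$ vanishes outside $2^{n-j}$ intervals, and on each of these it has the form $Z^{s+h}-Z^s$. Subadditivity and (4) give
$$
\|Z^{(n+1)}-Z^{(n)}\|_{\mathcal B,I}^2\le2^{n-j}\cdot2h^{2\alpha}[x]_{\alpha,I}^2\le2\cdot2^{(n-j)(1-2\alpha)}|I|^{2\alpha}[x]_{\alpha,I}^2.\tag{7}
$$
The square roots are summable in $n$, and $Z^{(j)}=Z^{t_0}$ a.e. on $I$. This proves the claims about $V$.

The claims about $U$ follow from $\|Y^{(n+1)}-Y^{(n)}\|_\infty\le h^\alpha[x]_\alpha$, the bound $\|Y^{(n)}-Y^{t_0}\|_{\infty,I}\le|I|^\alpha[x]_{\alpha,I}$, and the continuity of $s\mapsto Y_t^s$ in $L^\infty$. ∎

### 3.3 Continuation

In place of the small-ball contraction of [14] and [1], we use a method of continuity. The openness argument is that of Campanato's near operators [15].

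**Lemma 3.** *Let $B$ be an open ball centred at $0$ in a Banach space, and let $\mathbf F$ be a Lipschitz map from $\bar B$ to that space. Put $\Phi_\tau=\mathrm{id}-\tau\mathbf F$, and suppose*
$$
\|x-\tilde x\|\le C\|\Phi_\tau x-\Phi_\tau\tilde x\|\qquad(x,\tilde x\in\bar B,\ \tau\in[0,1]).\tag{8}
$$

*(a) If $\Phi_\tau$ has a zero in $B$ and $\mathbf G$ is Lipschitz on $\bar B$, then $\Phi_\tau-\epsilon\mathbf G$ has a zero in $B$ for small $|\epsilon|$.*

*(b) If no $\Phi_\tau$ has a zero on $\partial B$, then $\mathbf F$ has a fixed point in $B$.*

*Proof.* Let $x_0\in B$, and suppose $\Phi_\tau(B)$ contains the closed ball $B'$ of radius $r$ about $\Phi_\tau x_0$. Let $H$ have Lipschitz constant at most $1/(2C)$, and let $\|y-(\Phi_\tau-H)x_0\|\le r/2$. By (8), the map $\zeta\mapsto y+H(\Phi_\tau^{-1}\zeta)$ is a $\frac12$-contraction of $B'$ into itself. Its fixed point shows that $y\in(\Phi_\tau-H)(B)$.

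Hence $(\Phi_\tau-H)(B)$ is open whenever $\Phi_\tau(B)$ is. Starting from $\Phi_0=\mathrm{id}$ and taking $H=(\tau'-\tau)\mathbf F$ in finitely many steps, we see that every $\Phi_\tau(B)$ is open. Part (a) follows by taking $x_0$ to be the zero, $H=\epsilon\mathbf G$ and $y=0$.

For (b), consider the set of $\tau$ for which $\Phi_\tau$ has a zero $x_\tau\in B$. It contains $0$ and is open by (a). By (8), $\|x_\tau-x_{\tau'}\|\le C|\tau-\tau'|\sup_{\bar B}\|\mathbf F\|$. A limit of such zeros is a zero in $\bar B$, hence in $B$. So the set is also closed, and equals $[0,1]$. ∎

## 4. Stability, and proofs of Theorems A, B(a) and B(d)

In this section $\alpha\in(1/2,1]$ and (H$_\alpha$) holds. For $x\in\mathcal X^\alpha$ write $P^s=(Y^s,Z^s)$ and $\hat P=(U,V)$. Suppressing $r$, define
$$
F^s=f(s,P^s,\hat P),\qquad \mathbf F(x)^s=(\xi(s),F^s),\qquad \Phi_\tau=\mathrm{id}-\tau\mathbf F.
$$
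A zero of $\Phi_\tau$ solves (1) with data $(\tau\xi,\tau f)$. For $\tau\in[0,1]$ these data satisfy each of our hypotheses, including (G), with the same constants as $(\xi,f)$.

Let $\Delta$ denote the difference between the values at $s$ and $s'$. Let $\delta$ denote the difference between the objects attached to $x$ and $\tilde x$. Put
$$
G=f(s,\cdot)-f(s',\cdot),\qquad J=\int_0^1\partial_{(y,z)}f(s',P^{s'}+\vartheta\Delta P,\hat P)\,d\vartheta .
$$
Then
$$
\Delta F=G(P^s,\hat P)+J\,\Delta P,\tag{9}
$$
$$
\delta\Delta F=J\,\delta\Delta P+\mathcal R,\qquad \mathcal R=\delta\big[G(P^s,\hat P)\big]+(\delta J)\,\Delta\tilde P.\tag{10}
$$

When applying the hypotheses along these processes, we take $q$ to be twice the sum of the moduli of the $Z$- and $V$-processes involved. There are at most six of them, so $\|w\|_{\mathcal B}$ is controlled by the sizes. Differentiating (T$_\kappa$), when it holds, gives
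$$
|(J(y,z))^i|\le L\Big[w\sum_{j\le i}|z^j|+(w^\theta+\kappa q)|z|+(w^\theta+\kappa q)^2|y|\Big].\tag{11}
$$
We always use Lemma 1 with $\beta=(2L)^{1/\theta}w$ and $\nu=2L\kappa q$. Its smallness condition is void if $\kappa=0$. If $\kappa=1$, it holds when the sizes are small.

**Lemma 4.** *(a) $\mathbf F$ maps $\mathcal X^\alpha$ to itself and is Lipschitz on bounded sets.*

*(b) Assume (T$_\kappa$), and consider a solution of size at most $S$. If $\kappa=1$, suppose $S\le S_1$, where $S_1>0$ depends only on the structural constants. Then the solution is given by a fixed point $x\in\mathcal X^\alpha$ of $\mathbf F$, and $\|x\|_\alpha\le C_S(1+\|\xi\|_\alpha+\|f^0\|_\alpha)$.*

*Proof.* (a) Let $\|x\|_\alpha,\|\tilde x\|_\alpha\le R$, and put $g_I=\|\delta U\|_{\infty,I}+\|\delta V\|_{\mathcal B,I}$. By (4), $\|\Delta\tilde Y\|_\infty+\|\Delta\tilde Z\|_{\mathcal B}\le3R|s-s'|^\alpha$. Put
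$$
\bar\delta_0=|\delta Y^s|+|\delta Y^{s'}|+|\delta U|,\qquad \bar\delta_1=|\delta Z^s|+|\delta Z^{s'}|+|\delta V|.
$$
By (H$_\alpha$),
$$
|\delta F^s|\le Lw\,(w\bar\delta_0+\bar\delta_1),\qquad
|\mathcal R|\le L\,(w\bar\delta_0+\bar\delta_1)\big(w|s-s'|^\alpha+w|\Delta\tilde Y|+|\Delta\tilde Z|\big).
$$
Hence, by (2),
$$
\|\delta F^s\|_{\mathcal A,I}+|s-s'|^{-\alpha}\|\mathcal R\|_{\mathcal A,I}\le C_R\Big(\sup_{s''}|\delta x^{s''}|_I+g_I\Big).\tag{12}
$$
Also $|J(y,z)|\le L(w^2|y|+w|z|)$. So (10), (12) and Lemma 2 give $\|\delta F\|_\alpha\le C_R\|\delta x\|_\alpha$. Finally, $\mathbf F(0)=(\xi,f^0)\in\mathcal X^\alpha$.

(b) Put $x^s=(\xi(s),f(s,P^s,\hat P))$. By (H$_\alpha$),
$$
|x^s|_{[0,T]}\le\|\xi\|_\alpha+\|f^0\|_\alpha+C_S,\qquad \|G(P^s,\hat P)\|_{\mathcal A}\le([f^0]_\alpha+C_S)|s-s'|^\alpha .
$$
The triple determined by $x^s$ is $(Y^s,Z^s,N^s)$. By (9) and (11), Lemma 1 applies to $x^s-x^{s'}$ and gives the Hölder bound. By item 3 of the definition, $(U,V)$ agrees with the diagonal of Lemma 2. Thus $x=\mathbf F(x)$. ∎

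The next estimate is the main step. Near the diagonal, $\delta V$ is close to a single $\delta Z^{t_0}$, so a change of measure removes both together.

**Proposition 5.** *Assume (T$_\kappa$). For every $R$ there are $c_R,C_R>0$, depending only on $R$ and the structural constants, such that*
$$
\|x-\tilde x\|_\alpha\le C_R\|\Phi_\tau x-\Phi_\tau\tilde x\|_\alpha
$$
*for all $\tau\in[0,1]$ and $\|x\|_\alpha,\|\tilde x\|_\alpha\le R$, provided that $\kappa=0$ or both sizes are at most $c_R$.*

*Proof.* Replacing $f$ by $\tau f$, assume $\tau=1$. Put $\ell^s=\delta k^s-\delta F^s$, so that $\Phi_1x-\Phi_1\tilde x=(\delta Y_T^{\,\cdot},\ell)$. For a dyadic interval $I=[t_0,t_1]$, let $g_I$ be as above and let
$$
e_I=\|s\mapsto\delta Y_{t_1}^s\|_\alpha+\|\ell\|_\alpha .
$$
The constants $C$ below do not depend on $I$.

*Step 1.* In $\delta F^s$, change first $P^s$ and then $\hat P$. The first change is bounded by (T$_\kappa$). The second has $\|\cdot\|_{\mathcal A,I}$-norm at most $Cg_I$. Lemma 1 gives
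$$
\sup_s|\delta x^s|_I\le C(e_I+g_I).
$$
By (10), $\delta\Delta k=J\,\delta\Delta P+\mathcal R+\Delta\ell$. Apply Lemma 1 to $\delta\Delta x$, using (11) and (12). This yields
$$
\|\delta x\|_{\alpha,I}\le C(e_I+g_I).\tag{13}
$$

*Step 2.* Take $s=t_0$ and apply (T$_\kappa$) in all four variables, with
$$
\delta_1^j\le2|\delta Z^{t_0,j}|+|\delta V-\delta Z^{t_0}|,\qquad \delta_0\le2|\delta Y^{t_0}|+|\delta U-\delta Y^{t_0}|,
$$
and likewise for $\delta_1$. By (2) and (6), the terms containing $\delta V-\delta Z^{t_0}$ or $\delta U-\delta Y^{t_0}$ have $\|\cdot\|_{\mathcal A,I}$-norm at most $C|I|^\alpha[\delta x]_{\alpha,I}$. Lemma 1 gives $|\delta x^{t_0}|_I\le C(e_I+|I|^\alpha[\delta x]_{\alpha,I})$. Using (4) and (6) again,
$$
g_I\le C\big(e_I+|I|^\alpha\|\delta x\|_{\alpha,I}\big).\tag{14}
$$

*Step 3.* Fix a dyadic generation so fine that (13) and (14) imply $\|\delta x\|_{\alpha,I}\le Ce_I$ on each of its intervals. If $I'$ is the left neighbour of $I$, then $e_{I'}\le\|\delta x\|_{\alpha,I}+\|\ell\|_\alpha$. Iterate backwards from $T$ and sum over the intervals. ∎

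**Proof of Theorem A.** Take $\varepsilon\le1$. By Lemma 4(b), all solutions of size at most $S_1$ satisfy $\|x\|_\alpha\le R_1$, with $R_1$ structural. Put $S_0=\min(S_1,c_{R_1})$. Proposition 5 gives uniqueness among solutions of size at most $S_0$.

Choose $R\le R_1$ so small that $\|x\|_\alpha\le R$ implies size at most $S_0$. Then (8) holds on this closed ball. Any zero $x$ of $\Phi_\tau$ in it satisfies $\|x\|_\alpha\le C_{R_1}\|\Phi_\tau0\|_\alpha\le C_{R_1}\varepsilon$. If $C_{R_1}\varepsilon<R$, Lemma 3(b) gives a solution. ∎

**Proof of Theorem B(a) and (d).** Part (a) follows from Lemma 4(b) and Proposition 5 with $\kappa=0$. For (d), let $\mathbf G$ be the map associated with $(\xi',f')$. It is Lipschitz on bounded sets by Lemma 4(a). Apply Lemma 3(a) on a ball containing the given solution. ∎

## 5. Short horizons

**Lemma 6.** *Let $x\in\mathcal X$ be scalar, with $|k|\le K|Z|^2+\ell$, where $K>0$ and $0\le\ell\in\mathcal A$.*

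*(a) If $\|\ell\|_{\mathcal A}\le1/(4K)$, then $\|Y\|_\infty\le\|Y_T\|_\infty+(\log2)/(2K)$.*

*(b) $\|Z\|_{\mathcal B}$ is bounded in terms of $K$, $\|Y\|_\infty$ and $\|\ell\|_{\mathcal A}$.*

*Proof.* By Itô's formula, for every real $c$ the process
$$
\exp(cY_t)-\int_0^t\exp(cY)\big(\tfrac12c^2|Z|^2-|c||k|\big)dr
$$
is a local submartingale. The second-order and jump terms coming from $N$ are nonnegative by convexity.

For $c=\pm2K$ it follows that $\exp(cY_t+2K\int_0^t\ell\,dr)$ is a local submartingale. In case (a), the energy inequality gives $\mathbb E_t\exp(2K\int_t^T\ell\,dr)\le2$. The process is thus dominated by an integrable variable and is a true submartingale, which proves (a).

For $c=4K$ the bracket is at least $4K^2|Z|^2-4K\ell$. Localising and taking conditional expectations proves (b). ∎

**Proof of Theorem B(b).** Let $T\le1$, and let $\Phi_\tau x=0$ with $\|x\|_\alpha\le R$. The growth assumption gives
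$$
|k^{s,i}|\le3K|Z^{s,i}|^2+\ell^s,\qquad \ell^s=2K|V-Z^s|^2+L(R)(\phi+|Z^s|+|V|)^{2\theta}.
$$
By (4) and (6), $\|V-Z^s\|_{\mathcal B}\le CRT^\alpha$. With (2), this gives $\|\ell^s\|_{\mathcal A}\le C_R(T^{2\alpha}+T^{1-\theta})$.

So for $T\le T_0(R)$ we have $\|\ell^s\|_{\mathcal A}\le1/(12K)$ and $\|V-Z^s\|_{\mathcal B}\le1$. Lemma 6 then bounds the size of $x$ independently of $R$. By Lemma 4(b), $\|x\|_\alpha\le R_0$, where $R_0$ is independent of $R$, $T$ and $\tau$.

Take $R=R_0+1$ and $T_0=T_0(R)$. No $\Phi_\tau$ has a zero of norm $R$, so Proposition 5 and Lemma 3(b) give a solution. ∎

## 6. Global existence

For $x\in\mathcal X^1$ define the bounded nonincreasing function
$$
\Lambda(t)=\sup_{r\in[t,T]}\|s\mapsto Y_r^s\|_1,
$$
where $\|\cdot\|_1$ is the Lipschitz norm of an $L^\infty$-valued map. The next lemma is a derivative-free version of the equation for the diagonal in [2].

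**Lemma 7.** *Assume (H$_1$) and $|f^0(s,r)-f^0(s',r)|\le C|s-s'|$. Let $x\in\mathcal X^1$ be a solution. Then*
$$
dU_r=\big(\chi_r-\hat f(r,U_r,V_r)\big)dr+V_r\,dW_r+d\hat N_r,\qquad U_T=\xi(T),
$$
*where $\chi$ is progressive with $|\chi_r|\le\Lambda(r)$, and $\hat N$ is a square-integrable martingale orthogonal to $W$.*

*Proof.* Let $r_j=j2^{-n}T$. Telescoping gives
$$
Y_t^{(n)}=Y_0^0-\int_0^tk^{(n)}dr+\int_0^tZ^{(n)}dW+\hat N_t^n+A_t^n,
$$
where
$$
\hat N_t^n=\sum_j\big(N^{r_j}_{t\wedge r_{j+1}}-N^{r_j}_{t\wedge r_j}\big),\qquad A_t^n=\sum_{0<r_j\le t}\big(Y_{r_j}^{r_j}-Y_{r_j}^{r_{j-1}}\big).
$$
By Lemma 2 and the assumptions on $f$, $k^{(n)}\to\hat f(\cdot,U,V)$ in $\mathcal A$. As in (7), orthogonality of martingale increments and (4) give $\mathbb E|\hat N_T^{n+1}-\hat N_T^n|^2\le C2^{-n}$. So $\hat N^n$ converges to a square-integrable martingale orthogonal to $W$.

It follows that $A^n$ converges uniformly in probability to an adapted càdlàg process $A$. Since $\Lambda$ is nonincreasing, $|A_{t'}^n-A_t^n|\le\int_t^{t'}\Lambda\,dr$ for grid points $t<t'$. This bound passes to $A$ at dyadic times, and then to all times by right-continuity. Hence $A=\int\chi\,dr$ with $|\chi|\le\Lambda$. ∎

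**Proof of Theorem B(c).** By Proposition 5 and Lemma 3(b), it suffices to bound $\|x\|_1$ uniformly over all zeros of all $\Phi_\tau$. As $(\tau\xi,\tau f)$ satisfies the same hypotheses, we take $\tau=1$. Below, $C$ depends only on the constants in the hypotheses and the norms of the data, while $C_x$ may also depend on $\|x\|_1$. Put
$$
\Psi(t)=1+\int_t^T\Lambda(r)\,dr.
$$

*Step 0: a finite-difference form of (G3).* At $p=0$, (G2) and (G3) show that $\partial_sf^0$ is bounded, so Lemma 7 applies. For $|y|,|u|\le\|x\|_1$, (H$_1$) then shows that $f$ and its Lipschitz constant in $s$ are at most $C_xw^2$. It also shows that $\gamma^i$ and its Lipschitz constant in $s$ are at most $C_xw$. Hence $\Gamma^i$ is Lipschitz in $s$ with constant $C_xw^2$. In particular $\Gamma^i\ge0$ for every $s$. Integrating (G3) gives, with $h=|s-s'|$,
$$
|f^i(s,r,p)-f^i(s',r,p)|\le h\,\Gamma^i(s,r,p)+C_xw^2h^2.\tag{15}
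$$

*Step 1: the diagonal.* By Lemma 7 and (G2), the drift of $U^i$ is at most $C|V||V^i|+C(1+\Lambda(r))$ in absolute value. Since $V\in\mathcal B$ and $\Lambda$ is deterministic, (5) gives
$$
\|U_t\|_\infty\le C\Psi(t).\tag{16}
$$

*Step 2: the integral of $\Gamma^i$.* Fix $s$ and $i$, and evaluate $f$, $\Gamma^i$ and $\gamma=\gamma^i$ at $(s,r,P_r^s,\hat P_r)$. Then $\gamma\in\mathcal B$. Under $\mathbb P^\gamma$, the process $Y^s$ has drift $Z^s\gamma-f$, and $U$ has drift $V\gamma-\hat f+\chi$. Therefore the bounded process
$$
\lambda_i(s,r)\cdot Y_r^s+\mu_i(s,r)\cdot U_r
$$
has drift
$$
\Gamma^i-K(1+|Y^s|+|U|)+\mu_i\cdot\chi+\partial_r\lambda_i\cdot Y^s+\partial_r\mu_i\cdot U\ \ge\ \Gamma^i-C(1+\Lambda(r)).
$$
Localisation, monotone convergence and (16) give
$$
\mathbb E_t^\gamma\int_t^T\Gamma^i\,dr\le C\big(\Psi(t)+\|Y_t^s\|_\infty\big).\tag{17}
$$
The constant here does not depend on $\|\gamma\|_{\mathcal B}$.

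*Step 3: increments in $s$.* By (G1), the $i$-th component of $J\Delta P$ in (9) is $J_y^i\cdot\Delta Y+J_z^i\cdot\Delta Z^i$, with $|J_y^i|\le K$. By (H$_1$),
$$
|J_z^i-\gamma|\le C_x(wh+w|\Delta Y|+|\Delta Z|).
$$
We have $|\Delta Y_r|\le h\Lambda(r)$ and $\|\Delta Z\|_{\mathcal B}\le C_xh$. So (9) and (15) give
$$
|\Delta k^i-\gamma\cdot\Delta Z^i|\le h\,\Gamma^i+Kh\,\Lambda(r)+\ell,\qquad \|\ell\|_{\mathcal A}\le C_xh^2.
$$
Apply (5), using (17) for the first term and (3) for $\ell$. Summing over $i$,
$$
\|Y_t^s-Y_t^{s'}\|_\infty\le Ch\big(\Psi(t)+\|Y_t^s\|_\infty\big)+C_xh^2.\tag{18}
$$

*Step 4: Gronwall's lemma in $s$, then in $t$.* Fix $t$. The function $g(s)=\|Y_t^s\|_\infty$ is Lipschitz, and (18) gives $|g'|\le C(\Psi(t)+g)$ a.e. By (16), $g(t)\le C\Psi(t)$. Hence $g\le C\Psi(t)$ on $[0,T]$.

Insert this in (18) and sum over a partition of the interval between $s$ and $s'$. As the mesh tends to zero, the term containing $C_x$ disappears, leaving
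$$
\|Y_t^s-Y_t^{s'}\|_\infty\le C\Psi(t)|s-s'|.
$$
Since $\Psi$ is nonincreasing, $\Lambda(t)\le C(1+\int_t^T\Lambda\,dr)$. Therefore $\Lambda(0)\le C$.

*Step 5: BMO bounds.* Now $Y^s$, $U$ and $\chi$ are bounded by $C$. By (G2), the drift of $U^i$ is at most $C|V^i|^2+C(1+\sum_{j<i}|V^j|^2)$ in absolute value. Lemma 6(b) and induction on $i$ give $\|V\|_{\mathcal B}\le C$.

Next, $|k^{s,i}|\le K|Z^{s,i}|^2+C(1+|V|^2)$, so Lemma 6(b) gives $\|Z^s\|_{\mathcal B}\le C$. The size is thus at most $C$, and Lemma 4(b) gives $\|x\|_1\le C$. ∎

## 7. Proof of Theorem C

### Part (a): existence

Conditions (H$_1$), (T$_0$), (G1) and (G2) hold with $\phi=1$, and $\hat f=e|v|^2$. Moreover
$$
z\cdot\partial_zf-f=\tfrac a2|z|^2-\tfrac c2|v|^2,\qquad v\cdot\partial_zf-\hat f=a\,z\cdot v+\bar b|v|^2.
$$
With $\lambda=2Ma$ and $\mu=2M\bar b$, the two multiplier terms in (G3) add up to
$$
M\big(|az+\bar bv|^2+\mathfrak D|v|^2\big).
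$$
If $a\ne0$ and $\mathfrak D>0$ on the compact square, the form in brackets is uniformly positive definite in $(z,v)$. Since $|\partial_sf|\le C(|z|^2+|v|^2)$, (G3) holds for large $M$. Apply Theorem B(a) and (c).

### Part (a): non-existence

The obstruction is the exit-time phenomenon used by Frei and dos Reis [8]. Suppose a solution exists. By Lemma 4(b) it is given by some $x=(\xi,k)\in\mathcal X^1$, and Lemma 7 applies with $\hat N=0$. In particular, $U$ is continuous.

Since $\xi$ is $\mathcal F_{r_0}$-measurable, both $(\xi,k\mathbf 1_{(r_0,T]})$ and $(\xi,0)$ solve the equation with generator $f\mathbf 1_{\{r>r_0\}}$. By Theorem B(a) they coincide. Hence $U_{r_0}=\Theta\operatorname{sgn}W_{r_0}^1$.

Choose $\omega_0$ with $\pi/(2\Theta)<\omega_0<|\mathfrak D(s_0,r_0)|^{1/2}$. Then choose $r_1<r_0$ so close to $r_0$ that
$$
\mathfrak D(s_0,\cdot)\le-\omega_0^2\ \text{ on }[r_1,r_0],\qquad \Theta-(r_0-r_1)\Lambda(0)>\frac\pi{2\omega_0}.\tag{19}
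$$
Let $\mathbb Q=\mathbb P^{eV}$, with Brownian motion $W^{\mathbb Q}$. Then $dU=\chi\,dr+V\cdot dW^{\mathbb Q}$.

With all coefficients evaluated at $(s_0,r)$, put $H=aY^{s_0}+\bar bU$ and $\zeta=aZ^{s_0}+\bar bV$. Expanding the right-hand side verifies
$$
af+\bar b\,e|V|^2=\tfrac12|\zeta|^2+eV\cdot\zeta-\tfrac12\mathfrak D|V|^2.
$$
Consequently, for some bounded process $\chi'$,
$$
dH=\big(-\tfrac12|\zeta|^2+\tfrac12\mathfrak D|V|^2+\chi'\big)dr+\zeta\cdot dW^{\mathbb Q}.
$$
The stochastic exponential of $\int_{r_1}^\cdot\zeta\cdot dW^{\mathbb Q}$ has $\mathbb Q$-expectation at most $1$. At time $r_0$ it equals
$$
\exp\Big(H_{r_0}-H_{r_1}-\int_{r_1}^{r_0}\big(\tfrac12\mathfrak D|V|^2+\chi'\big)dr\Big).
$$
As $H$ and $\chi'$ are bounded, (19) gives
$$
\mathbb E^{\mathbb Q}\exp\Big(\frac{\omega_0^2}2\int_{r_1}^{r_0}|V|^2dr\Big)<\infty.\tag{20}
$$

Let $\sigma=\inf\{r\ge r_1:U_r=0\}\wedge r_0$. Given $\mathcal F_{r_1}$, both signs of $U_{r_0}$ have positive probability. So the event $E=\{\sigma<r_0\}\in\mathcal F_\sigma$ has positive probability. Put $M_t=\int_\sigma^{t\vee\sigma}V\cdot dW^{\mathbb Q}$. By (19), $|M_{r_0}|>\pi/(2\omega_0)$ on $E$.

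Stop the local martingale $\cos(\omega_0M)\exp(\frac12\omega_0^2\langle M\rangle)$ when $|M|$ reaches $\pi/(2\omega_0)$, or at $r_0$ if that comes first. By (20), the stopped process is a $\mathbb Q$-martingale. On $E$ it equals $1$ at time $\sigma$ and $0$ at time $r_0$. This contradicts optional stopping. ∎

### Part (b)

For a dyadic interval $I\subset[0,1]$, let $\psi_I$ be the symmetric tent function of height $1$ on $I$. Let $\tau_I$ be the first time after $\inf I$ at which $|W-W_{\inf I}|=|I|^{1/2}$. Define
$$
\xi_j(s)=\sum_{|I|=2^{-j}}\psi_I(s)\int_I\mathbf 1_{\{r\le\tau_I\}}dW_r,\qquad \xi=\sum_{j\ge0}\xi_j .
$$
Each stochastic integral is bounded by $2^{-j/2}$, so
$$
\|\xi_j(s)-\xi_j(s')\|_\infty\le2^{1-j/2}\min(1,2^j|s-s'|).
$$
Also $\xi_j(0)=0$. Summing over $j$ shows that $\xi$ and all its partial sums are bounded in $\|\cdot\|_{1/2}$.

Suppose there is a solution with free term $\epsilon\xi$. The generator $V^2$ is the same for all $s$, so $Y^s-Y^0$ is the martingale with terminal value $\epsilon\xi(s)$. Tents of generation $j\ge n$ vanish at $\pi_n(r)$. Writing $I_j(r)$ for the dyadic interval of length $2^{-j}$ containing $r$, we obtain
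$$
Z^{(n)}-Z^0=\epsilon H^n,\qquad H_r^n=\sum_{j<n}\psi_{I_j(r)}(\pi_n(r))\,\mathbf 1_{\{r\le\tau_{I_j(r)}\}}\in[0,n].
$$
By Brownian scaling, each indicator has expectation at least $p_*=\mathbb P(\sup_{[0,1]}|W|<1)>0$. For $j<n$ the trapezoidal rule is exact, so $\int_0^1\psi_{I_j(r)}(\pi_n(r))\,dr=\frac12$. Hence $\mathbb E\int_0^1H^n\,dr\ge p_*n/2$. Since $H^n\le n$,
$$
(dt\otimes\mathbb P)\{H^n\ge p_*n/4\}\ge p_*/4\qquad\text{for all }n\geq 1.
$$
So $Z^{(n)}$ does not converge in measure, a contradiction.

Finally, take the Lipschitz free terms $n^{-1/2}\sum_{j<n}\xi_j$, whose $\|\cdot\|_{1/2}$-norms tend to zero. Each has a unique solution by Theorem B, since $\partial_sf=0$. The same computation, with the convergence in Lemma 2, gives
$$
\|V\|_{\mathcal B}+\|Z^0\|_{\mathcal B}\ge\mathbb E\int_0^1(V-Z^0)\,dr\ge\tfrac12p_*\sqrt n .
$$
For these data our diagonal agrees with the one in [1, 2], so the failure at $\alpha=1/2$ is not an artefact of our definition. ∎
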